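\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theoremn}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{M}}

\begin{document}
\title[Spaces of stable maps to Fano manifolds]{On the biregular geometry of spaces of stable maps to Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano manifold of dimension at least two, and let $M_n$ be the normalization of a component of the Kontsevich space $\Mb_{0,n}(X,\beta)$ parametrizing sufficiently free curves. We prove that, for $n$ above an explicit bound, the variety $M_n$ determines $X$, and all its automorphisms come from permutations of the marked points and automorphisms of $X$. For any $n\geq 2$ the same holds for isomorphisms respecting the pointed universal curve. Nothing is assumed on the Picard number or the symmetries of $X$, nor on the singularities or the boundary of $M_n$.
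\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Kontsevich space $\Mb_{0,n}(X,\beta)$ compactifies the space of $n$-pointed rational curves of class $\beta$ on a smooth projective variety $X$ \cite{FP}. When $X$ is a point it is $\Mb_{0,n}$, and for maps of degree one to $\PP^1$ it is the Fulton-MacPherson compactification $\PP^1[n]$ of \cite{FM}. Permutations of the markings, and automorphisms of $X$ fixing $\beta$, act on it. We call the resulting automorphisms \emph{modular}.

One expects a moduli space to remember the data defining it, and to have only modular automorphisms. For $\Mb_{0,n}$ with $n\geq 5$ this is a theorem of A. Bruno and M. Mella \cite{BM}; see \cite{GKM}, \cite{Ma14} for higher genus. The study of the question for stable maps was taken up by A. Massarenti in \cite{Ma17}. He classified the base point free pencils on $\PP^1[n]$, computed $\Aut(\PP^1[n])$, and found the identity component of $\Aut(\Mb_{0,n}(\PP^r,r))$ for $r\geq 3$ and $n\geq r+2$. More recently H. Fang, A. Massarenti and X. Wu computed the automorphism group of the space of pointed conics in a Lagrangian Grassmannian \cite{FMW}. All these targets are homogeneous. For other targets the results we are aware of concern curves of low degree on specific varieties. For instance, a cubic threefold is determined by its surface of lines \cite{CG}, and the action of $\Aut(X)$ on the lines and conics of a Fano threefold is studied in \cite{KPS}.

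For an arbitrary target the moduli space may be reducible and very singular, it may have boundary divisors made of obstructed maps, and its Picard group is unknown. In this paper we show that the expectation nevertheless holds for every Fano manifold, once the curves are sufficiently free and there are enough marked points. The argument covers all smooth \emph{log Fano} varieties, those admitting a klt boundary $\Delta$ with $-(K_X+\Delta)$ ample.

A \emph{family} $M$ on $X$ is the normalization of a component of $\Mb_{0,0}(X,\beta)$ whose general member has domain $\PP^1$, and $M_n$ is the corresponding normalized component of $\Mb_{0,n}(X,\beta)$. We denote by $lN+H$ the family obtained by smoothing a union of $l$ members of $N$ and one member of $H$, see Section \ref{secfam}. Our main result, obtained by combining Propositions \ref{exist}, \ref{forget} and Theorem \ref{univ}, is the following.

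\begin{theoremn}\label{th1}
Let $X$ be a smooth log Fano variety of dimension $d\geq 2$. There is a family $N$ of very free curves on $X$ with the following property. Let $H$ be any free family on $X$, and let
$$M=lN+H,\qquad l\geq 6d^2+4d+3,\qquad n\geq 12(\dim M+4)^2.$$
Let $Y$ be a smooth projective variety with $\dim Y\leq d$, and let $M'$ be any family on $Y$ whose general member has no non-trivial automorphism. Then every isomorphism $M_n\rightarrow M'_n$ is induced by a unique isomorphism $X\rightarrow Y$ carrying $M$ to $M'$ and a unique permutation of the markings. In particular
$$\Aut(M_n)\cong S_n\times\Aut(X)_M,$$
where $\Aut(X)_M$ is the stabilizer of $M$ in $\Aut(X)$.
\end{theoremn}

If $M'$ is also of the form above, then the two sides can be exchanged and the condition on $\dim Y$ may be dropped. So Theorem \ref{th1} contains a Torelli theorem: $M_n$, as an abstract variety, determines $X$. The bound on $n$ serves only to recognize the universal curve. Indeed, we prove the following.

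\begin{theoremn}\label{th2}
Let $X,M,Y,M'$ be as in Theorem \ref{th1}, and let $n\geq 2$ be arbitrary. An isomorphism $M_n\rightarrow M'_n$ respecting the fibers of the morphism forgetting the last point, and the set of its $n-1$ tautological sections, is induced by an isomorphism $X\rightarrow Y$ and a permutation of the markings.
\end{theoremn}

In Corollary \ref{hyp} we apply Theorem \ref{th1} to the whole Kontsevich space of a general hypersurface. We do not treat curves of low degree, where non-modular automorphisms occur: $\Mb_{0,1}(\PP^2,1)$ is the flag variety, and has an involution exchanging its two fibrations. We also leave open the case of arbitrary isomorphisms for small $n$, see Conjecture \ref{conj}.

As in \cite{GKM}, \cite{BM} and \cite{Ma17}, we compose an isomorphism with a modular fibration and try to identify the resulting morphism. Here a global classification of such morphisms is not available. Instead, in Sections \ref{secsmall} and \ref{secfib} we identify the morphism along one deep boundary stratum, made of many curves through a common point. The reason this is possible is that a map to a variety of dimension $d$ cannot depend on too many independent parameters. This already produces the isomorphism $X\rightarrow Y$. In Section \ref{secaut} we show that an automorphism which is trivial along the stratum has finite order, and then that it is the identity. In this way the obstructed part of the boundary never has to be described.

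\section{Families of rational curves and Kontsevich spaces}\label{secfam}

We work over $\mathbb{C}$. Varieties are irreducible, and $X$ is smooth and projective of dimension $d\geq 2$. The letter $A$ denotes a very ample line bundle on the target of the morphism at hand. We refer to \cite{FP} and \cite[Chapter II]{Ko96} for stable maps and their deformations.

\subsection{Families and natural morphisms}\label{natural}
Let $M$ be a family of class $\beta\neq 0$. Then
\begin{equation}\label{dim}
\dim M\geq -K_X\cdot\beta+d-3.
\end{equation}
The evaluation and forgetful morphisms lift to the spaces $M_n$. A generically smooth family of nodal curves over a normal base has normal total space. Hence $M_{n+1}\rightarrow M_n$ is the map of coarse spaces induced by the universal curve over the normalized stack. Its reduced fiber over a point representing $u:C\rightarrow X$ is $C/G$ for a subgroup $G\subseteq\Aut(u)$, and the markings give $n$ sections. After a finite base change, any curve in $M_n$ comes from a family of stable maps. If the general member of $M$ has no automorphisms, then the general fiber of $M_n\rightarrow M$ is $\PP^1[n]$.

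A stable map $u$ is \emph{free} if $u^*T_X$ is nef on every component. At such a point the stack is smooth, and the nodes can be smoothed independently while fixing the image of one marked point. In particular $u$ belongs to a unique family, which we call free, and for which (\ref{dim}) is an equality. A morphism from a normal variety to $\Mb_{0,n}(X,\beta)$ whose general point goes to a free member of $M_n$ lifts uniquely to $M_n$. All our gluing morphisms are defined in this way, and identities among them follow from the uniqueness of the lift.

A map $u:\PP^1\rightarrow X$ is \emph{very free} if $u^*T_X$ is ample. Its general deformation is birational onto its image. A \emph{leaf} of a stable map is a component with exactly one node and no marked point. By stability a leaf is never contracted.

We will use freely the rigidity lemma \cite[Lemma 1.6]{KM}: a morphism contracting one fiber of a proper equidimensional morphism with connected fibers contracts all of them. We also need the following standard facts.

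\begin{Lemma}\label{std}
Let $e:T\rightarrow S$ be a surjective morphism of normal projective varieties.
\begin{itemize}
\item[(i)] If there is a variety $T'\rightarrow T$ such that $T'\rightarrow S$ is dominant with irreducible general fiber, then the general fiber of $e$ is normal and irreducible.
\item[(ii)] If there is a variety $T^{\circ}$ dominating $T$ which is smooth and surjective over $S$, then any morphism $T\rightarrow Y$ which is constant on the general fiber of $e$ factors through $e$.
\item[(iii)] If $e^*L$ is semiample, then so is the line bundle $L$.
\end{itemize}
Furthermore,
\begin{itemize}
\item[(iv)] on a family of nodal curves of genus zero over a projective curve, a line bundle of degree zero on all components of all fibers has the same degree on all sections.
\end{itemize}
\end{Lemma}
\begin{proof}
In (i) the Stein factorization of $e$ has a rational section. Part (ii) is descent along $T^{\circ}\rightarrow S$, since $T^{\circ}\times_ST^{\circ}$ is reduced and each of its components dominates $S$. Part (iii), due to Fujita \cite{Fu}, follows by taking the Stein factorization and norms of sections. In (iv) the line bundle is pulled back from the base.
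\end{proof}

\subsection{Admissible families}

\begin{Definition}\label{adm}
A family $N$ on $X$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] The general fiber of $ev_1\times ev_2:N_2\rightarrow X\times X$ is irreducible, and every point of $X\times X$ is $(u(0),u(\infty))$ for some very free $u:\PP^1\rightarrow X$ in $N$.
\item[(A2)] If $Q$ is a semiample line bundle on $X$ which is not big, then over every $x\in X$ there is a member of $N_1$ having a leaf of $Q$-degree zero.
\end{itemize}
\end{Definition}

For such a family let $N^{\circ}\subseteq\Hom(\PP^1,X)$ be the variety of its very free members. The map $N^{\circ}\rightarrow X\times X$ is smooth and surjective, and this is how we will apply Lemma \ref{std}(ii).

If $N$ satisfies (A1), then $N_1\rightarrow X$ has irreducible general fiber. So, for any free family $H$, the unions of a free member of $N$ and a free member of $H$ at a point form an irreducible variety, and they lie in a single family $N+H$. We set $lN+H=N+((l-1)N+H)$. Smoothing one node at a time, we see that every free tree made of $l$ members of $N$ and one member of $H$ belongs to $lN+H$.

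We use the following result of Koll\'ar \cite[Theorem 6 and Corollary 7]{Ko03}. If $X$ is rationally connected, there are a smooth variety $W$ and a smooth morphism $F:W\times\PP^1\rightarrow X$, with all the $F_w$ very free, such that for any variety $Z$ dominating $X$ the fiber product $Z\times_X\PP^1_w$ is irreducible for general $w\in W$. Taking for $Z$ the normalization of $X$ in the function field of $W\times\PP^1$, we see that $F$ has irreducible general fiber. The device of merging several families by attaching them at one point is also taken from \cite{Ko03}.

\begin{Proposition}\label{exist}
Let $X$ be a smooth log Fano variety. There is an admissible family $N$ such that $N+H$ is admissible for every free family $H$.
\end{Proposition}
\begin{proof}
Fix a very general point $x_*\in X$. Every rational curve through $x_*$ is free, and every free family has an irreducible member through $x_*$.

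By the cone theorem $X$ has only finitely many contractions onto normal varieties of smaller dimension. Their general fibers are log Fano, hence uniruled. For each of them choose a contracted rational curve through $x_*$, and call these curves $\ell_1,\dots,\ell_s$.

By \cite{Zh} $X$ is rationally connected, so any point is joined to $x_*$ by a very free curve \cite[IV.3.9]{Ko96}. Hence there are finitely many irreducible families $W_1,\dots,W_t$ of very free maps with $u(0)=x_*$ such that the evaluations $W_i\rightarrow X$ at $\infty$ are smooth and their images cover $X$. With $F$ as above, the scheme
$$S=\{(u,w,p,p')\in W_1\times W\times\PP^1\times\PP^1\: |\: u(\infty)=F(w,p),\ p\neq p'\}$$
parametrizes chains of two free curves going from $x_*$ to $F(w,p')$. The projection to the coordinates $(w,p')$ is smooth with irreducible general fiber. So $S$ is irreducible, and the end point map $S\rightarrow X$ has irreducible general fiber.

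To a rational curve contracted to $x_*$ attach two chains from $S$, two members of each $W_i$, and $\ell_1,\dots,\ell_s$. These free maps form an irreducible variety, so they lie in a single family $N$. Marking the end points of the two chains gives a morphism $S\times S\rightarrow N_2$, and Lemma \ref{std}(i) yields the first part of (A1). Given $x_0,x_1\in X$, we may choose two different teeth from the $W_i$ carrying points $p_0,p_1$ over $x_0,x_1$. The resulting map $u$ satisfies $H^1(u^*T_X(-p_0-p_1))=0$. Therefore it smooths to a very free map with the same values at $p_0$ and $p_1$, and (A1) holds. The leaves $\ell_j$ give (A2).

Finally, $N+H$ is the family obtained by the same construction with one more fixed tooth, taken from $H$. So it is admissible for the same reasons.
\end{proof}

\section{Morphisms from $\PP^1[n]$ to varieties of small dimension}\label{secsmall}

Let $F_i\subset\PP^1[n]$ be a general fiber of the morphism forgetting the $i$-th point. We say that $i$ is \emph{active} for a morphism $h$ defined on $\PP^1[n]$ if $h$ does not contract $F_i$. For $e\geq 1$ set
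$$c(e)=6e^2+4e.$$

\begin{Lemma}\label{active}
A morphism $h:\PP^1[n]\rightarrow Y$ to a projective variety of dimension at most $e$ has at most $c(e)$ active indices.
\end{Lemma}
\begin{proof}
Let $H_i$ be the pull-back of a point from the $i$-th factor of $(\PP^1)^n$, and let $E_S$ be the boundary divisor where the points labeled by $S$ collide. Write
$$D=h^*A=\sum_i a_iH_i-\sum_{|S|\geq 3}m_SE_S,$$
and set $m_S=0$ for $|S|\leq 2$. The index $i$ is active exactly when $a_i>0$. The fiber of $E_S$ over a general point of the corresponding diagonal is $\Mb_{0,S\cup\{*\}}$, and $D$ restricts on it to
\begin{equation}\label{restr}
m_S\psi_*-\sum_{S'\subsetneq S}m_{S'}\delta_{S'}.
\end{equation}
Here the $\delta_{S'}$ are boundary divisors, and the cotangent class $\psi_*$ is nef and big \cite{Ka}.

Among the minimal sets with $m_S\neq 0$ choose a maximal collection $S_1,\dots,S_t$ of pairwise disjoint ones. By (\ref{restr}) $D$ is big on the subvariety $\prod_j\Mb_{0,S_j\cup\{*\}}$. So $\sum_j(|S_j|-2)\leq e$, and $K=\bigcup_jS_j$ has at most $3e$ elements. Let $L$ be the complement of $K$. Then $m_S=0$ for all $S\subseteq L$. We may assume $|L|\geq 2$.

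Fix $a\in K$. On $\Mb_{0,L\cup\{a,*\}}$ the class (\ref{restr}) involves only boundary divisors separating $a$ from $*$. Hence it is the pull-back of a nef class on the Losev-Manin space, which is the toric variety of the permutohedron \cite{LM}. The polytope of this class is
$$\Big\{y\in\mathbb{R}^L\:\Big|\: \sum_{i\in L}y_i=m_{L\cup\{a\}},\ \ \sum_{i\in S}y_i\geq m_{S\cup\{a\}}\ \text{ for all } S\subset L\Big\}.$$
It has dimension at most $e$. By nefness each inequality is an equality somewhere on the polytope, and the edges are parallel to differences of two coordinate vectors. Therefore the coordinates outside a set $K_a\subseteq L$ with $|K_a|\leq 2e$ are constant on it. These coordinates vanish, because $m_{\{i,a\}}=0$. So $m_{S\cup\{a\}}=0$ for all $S\subseteq L\setminus K_a$.

The set $K\cup\bigcup_{a\in K}K_a$ has at most $3e+6e^2$ elements. Suppose that its complement contains a set $J$ of $e+1$ active indices. Fixing the points not in $J$ at distinct positions, we get a subvariety of dimension $e+1$. It meets $E_S$ only if $|S\setminus J|\leq 1$, and for all such $S$ we have shown that $m_S=0$. So $D$ restricts on it to the big class $\sum_{i\in J}a_iH_i$, contradicting $\dim Y\leq e$.
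\end{proof}

\begin{Corollary}\label{sym}
Let $r>c(d)$. A morphism from $\Mb_{0,r+3}$ or $\Mb_{0,r+2}$ to a projective variety of dimension at most $d$, invariant under the permutations of the first $r$ points, is constant.
\end{Corollary}
\begin{proof}
Compose it with the forgetful morphism from $\PP^1[r+3]$. By symmetry and Lemma \ref{active}, none of the first $r$ indices is active. A general fiber of $\PP^1[r+3]\rightarrow\PP^1[3]$ is therefore contracted, and it surjects onto $\Mb_{0,r+3}$.
\end{proof}

Now we turn to covers of $\PP^1$. Fix $y_0\in\PP^1$, and let $Z\subset\Mb_{0,2}(\PP^1,l)$ be the fiber of $ev_1$ over $y_0$. A \emph{sheet} is a copy of the identity map of $\PP^1$. For $p,y\in\PP^1$, a point of $Z$ is of \emph{type} $(p,y)$ if it consists of $l$ sheets attached to a curve contracted to $p$, with the first marking on one sheet over $y_0$ and the second on another sheet over $y$. When two special points of a sheet coincide we insert a contracted component, as in $\Mb_{0,2}(\PP^1,1)\cong\PP^1\times\PP^1$.

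\begin{Lemma}\label{slide}
Let $l\geq c(d)+3$, and let $h:Z\rightarrow Y$ be a morphism to a projective variety of dimension at most $d$. Then the value of $h$ at a point of type $(p,y)$ depends only on $y$.
\end{Lemma}
\begin{proof}
Set $r=l-2$. Let $Z'$ and $Z''$ be the fibers of $ev_1$ over $y_0$ in $\Mb_{0,2+r}(\PP^1,2)$ and $\Mb_{0,2}(\PP^1,2)$. Attaching a sheet at each of the last $r$ markings gives an $S_r$-invariant morphism $Z'\rightarrow Z$. A general fiber of the forgetful morphism $Z'\rightarrow Z''$ is equivariantly dominated by $\Mb_{0,r+3}$. By Corollary \ref{sym} and rigidity, the composition $Z'\rightarrow Z\rightarrow Y$ contracts every fiber of $Z'\rightarrow Z''$. In other words, $h$ does not depend on where the $r$ extra sheets are attached. In particular it takes a single value $h_y(p)$ at the points of type $(p,y)$.

Next, consider a chain of $d+2$ sheets joined at points over $p_1,\dots,p_{d+1}$. Put the first marking on the first sheet over $y_0$, and the second marking on the last sheet over $y$. Attach the remaining sheets to a fixed contracted component at the second marking. We get a morphism $(\PP^1)^{d+1}\rightarrow Z$. On the line
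$$p_1=\dots=p_{j-1}=y_0,\qquad p_{j+1}=\dots=p_{d+1}=y$$
all the sheets but the $j$-th and the $(j+1)$-th are leaves. By the first part of the proof, $h$ restricts on this line to $h_y(p_j)$. If $h_y$ were not constant, then $h^*A$ would have positive degree on each factor of $(\PP^1)^{d+1}$. It would be ample there, contradicting $\dim Y\leq d$.
\end{proof}

\section{On the fibrations of $M_n$}\label{secfib}

In this section $N$ is an admissible family, $H$ is a free family such that $R=N+H$ is admissible, and
$$M=kN+R=(k+1)N+H,\qquad k\geq c(d)+2.$$
Fix $m\geq 1$. We call $z$ the last marked point of $M_{m+1}$, and we denote by $ev:M_{m+1}\rightarrow X$ the evaluation at $z$ and by $\pi:M_{m+1}\rightarrow M_m$ the morphism forgetting it.

A \emph{star} with center $x\in X$ is a member of $M_m$ obtained from a stable $(k+1)$-pointed curve, contracted to $x$, by attaching $k$ members of $N_1$, the \emph{teeth}, and one member of $R_{m+1}$, the \emph{root}. So the root carries all the markings. By (A1) the free stars form an irreducible variety. The general star has no automorphisms. Our aim is the following.

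\begin{Proposition}\label{core}
Let $f:M_{m+1}\rightarrow Y$ be a morphism to a projective variety of dimension at most $d$. Assume that $f$ does not contract the image of any leaf in any fiber of $\pi$. Then there is a surjective and generically finite morphism $\tau:X\rightarrow Y$ such that $f=\tau\circ ev$ on the fiber of $\pi$ over a general star.
\end{Proposition}

We begin with the case in which $z$ lies on a tooth.

\begin{Construction}\label{constr}
For a general $x\in X$ let $B_x\subset N_1$, $U_x\subset N_2$ and $V_x\subset R_{m+1}$ be the fibers over $x$ of the evaluation at the first marking. By (A1) they are normal and irreducible. Let $p:U_x\rightarrow B_x$ be the morphism forgetting the second marking, $s$ its section, and $e:U_x\rightarrow X$ the evaluation at the second marking. Set
$$W_x=B_x^{k-1}\times V_x\times\Mb_{0,k+1}.$$
The stars with center $x$ and with $z$ on the first tooth give a morphism $U_x\times W_x\rightarrow M_{m+1}$. We denote by $g_x:U_x\times W_x\rightarrow Y$ its composition with $f$. Finally, set
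$$g_x^0=g_x\circ(s\times Id):B_x\times W_x\rightarrow Y,\qquad \Theta_x=(p\times Id)^*(g_x^0)^*A.$$
The line bundle $\Theta_x$ is nef. It records how the value of $f$ at the center varies.
\end{Construction}

\begin{Lemma}\label{delta}
The morphism $f$ contracts the central curve of every star parametrized by $B_x\times W_x$. Furthermore $g_x^*A\cong\delta_x\otimes\Theta_x$, where $\delta_x$ is the pull-back of a semiample line bundle on $U_x$ which is trivial on $s(B_x)$.
\end{Lemma}
\begin{proof}
We drop the index $x$. Placing $z$ on the central curve gives a morphism $B^k\times V\times\Mb_{0,k+2}\rightarrow M_{m+1}$, which is invariant under $S_k$. By Corollary \ref{sym}, $f$ contracts the copy of $\Mb_{0,k+2}$ over a point where all the teeth are equal. By rigidity it contracts all the copies. This proves the first assertion. It also shows that $g^0$ factors through a morphism $B^k\times V\rightarrow Y$ which is symmetric in the $k$ teeth.

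Set $\delta=g^*A\otimes\Theta^{-1}$. It is trivial on $s(B)\times W$, so it defines a morphism from $U$ to the abelian variety $\Pic^0(W)$. The fibers of $p$ are connected unions of rational curves meeting $s(B)$, hence this morphism is zero. By the seesaw principle $\delta$ is pulled back from $U$.

Fix a point of $V$, and let $G:B^k\rightarrow Y$ be the resulting symmetric morphism. At a general point of $B^k$, the differential of $G$ maps the tangent spaces of the factors to $k>d$ subspaces of a space of dimension at most $d$. One of these subspaces lies in the sum of the others. Hence the kernel of $dG$ surjects onto the tangent space of the corresponding factor. By generic smoothness and symmetry, there is a closed subvariety $B'\subset B^k$ which is contracted by $G$ and surjects onto the first factor.

On $U\times_BB'$ the bundle $\Theta$ is trivial, so $\delta$ agrees there with the globally generated bundle $g^*A$. Some component of $U\times_BB'$ surjects onto $U$, and we conclude by applying Lemma \ref{std}(iii) to its normalization.
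\end{proof}

\begin{Lemma}\label{teeth}
There is a surjective and generically finite morphism $\tau:X\rightarrow Y$ such that $g_x=\tau\circ e$ for general $x\in X$.
\end{Lemma}
\begin{proof}
Let $(x_0,x_1)\in X\times X$ be general, and let $\Phi\subset N_2$ be the fiber over it. It is a fiber of $e:U_{x_0}\rightarrow X$. Exchanging the two markings, it is also a fiber of $e:U_{x_1}\rightarrow X$. We first show that $\delta_{x_0}$ is numerically trivial on $\Phi$.

Let $\Gamma\rightarrow\Phi$ be a map from a smooth projective curve whose general point $b$ corresponds to a very free curve $C_b$ with distinct markings $y_0,y_1$ over $x_0,x_1$. Fix a free member $C_*$ of $H_{m+1}$ with first marking over $x_0$, and a point of $\Mb_{0,k+1}$. For $i,j\in\{0,1\}$ we define
$$\gamma_{ij}:\Gamma\rightarrow U_{x_i}\times W_{x_i}$$
by describing its value at a general point $b$:
\begin{itemize}
\item[-] each tooth is $C_b$, attached to the center at $y_i$;
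\item[-] the root is $C_b$ with $C_*$ glued at $y_0$, and it is attached to the center at $y_i$;
\item[-] $z$ is the point $y_j$ of the first tooth.
\end{itemize}
For fixed $b$, composing a cover with $C_b\rightarrow X$ and gluing $C_*$ at the first marking maps the space $Z$ of Lemma \ref{slide}, with $l=k+1$, to $M_{m+1}$. The star $\gamma_{ij}(b)$ comes from a point of type $(y_i,y_j)$. Hence
\begin{equation}\label{same}
g_{x_0}\circ\gamma_{0j}=g_{x_1}\circ\gamma_{1j}\qquad\text{for } j=0,1.
\end{equation}
Let $\theta_j$ be the degree of the pull-back of $A$ under this map. The curves $\gamma_{i0}$ and $\gamma_{i1}$ have the same projection to $B_{x_i}\times W_{x_i}$, and $\gamma_{ii}$ lies in $s(B_{x_i})\times W_{x_i}$. Therefore Lemma \ref{delta} gives
$$\theta_1-\theta_0=\delta_{x_0}\cdot\Gamma\geq 0,\qquad \theta_0-\theta_1=\delta_{x_1}\cdot\Gamma\geq 0.$$
So $\delta_{x_0}\cdot\Gamma=0$. Two general points of the irreducible variety $\Phi$ are joined by such a curve $\Gamma$. Hence the morphism defined by a globally generated power of $\delta_{x_0}$ contracts $\Phi$.

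By (A1) and Lemma \ref{std}(ii), for general $x$ a positive power of $\delta_x$ is $e^*Q$, with $Q$ semiample on $X$. If $Q$ were not big, (A2) would give a tooth in $B_x$ with a leaf of $Q$-degree zero. Since $\Theta_x$ is trivial on the fibers of $p\times Id$, the morphism $f$ would contract this leaf. So $Q$ is big.

Both $\delta_x$ and $\Theta_x$ are nef, so every curve contracted by $g_x$ has degree zero on $e^*Q$. Since $Q$ is big and semiample, a component of a general fiber of $g_x$ is contracted by $e$. Such a component has codimension at most $d$, while the general fiber of $e:U_x\times W_x\rightarrow X$ is irreducible of codimension $d$. So the two coincide, and $g_x$ has image of dimension $d$. By Lemma \ref{std}(ii) we get $g_x=\tau_x\circ e$, with $\tau_x:X\rightarrow Y$ surjective and generically finite.

Finally, (\ref{same}) with $j=1$ gives $\tau_{x_0}(x_1)=\tau_{x_1}(x_1)$ for general $(x_0,x_1)$. Hence $\tau_x$ does not depend on the general point $x$.
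\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
By Lemmas \ref{delta} and \ref{teeth} we have $f=\tau\circ ev$ on the teeth and on the central curve. It remains to treat the root. We call $q$ and $z$ the two extra markings of $R_{m+2}$, where $q$ is the point at which the root is attached.

\emph{Step 1: on the root, $f$ does not depend on the teeth.} For general $x$, gluing gives a morphism
$$ev_q^{-1}(x)\times B_x^k\times\Mb_{0,k+1}\rightarrow M_{m+1}.$$
Over a point of $ev_q^{-1}(x)\subset R_{m+2}$ where $z$ collides with $q$, the morphism $f$ is constant, equal to $\tau(x)$. By rigidity it is constant over every point of $ev_q^{-1}(x)$. Attaching $k$ equal teeth along a fixed central curve gives a morphism $R_{m+2}\times_XN^{\circ}\rightarrow M_{m+1}$, whose source is smooth and surjective over $R_{m+2}$. By descent, as in Lemma \ref{std}(ii), we get a morphism
$$f_R:R_{m+2}\rightarrow Y$$
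which computes $f$ on the root. It equals $\tau\circ ev_q$ where $z$ collides with $q$.

\emph{Step 2: $f_R$ contracts the curves $\Mb_{0,4}\rightarrow R_{m+2}$ that appear when $q$ and $z$ meet at a node or at one of the first $m$ markings.} Attaching $k$ teeth at $k$ separate markings gives an $S_k$-invariant morphism from a normal variety
$$R_{m+1+k}\times_{X^k}(N^{\circ})^k\rightarrow M_{m+1}.$$
Consider a point of $R_{m+1}$ where $z$ lies on a contracted component $E$ with three special points. Let the $k$ markings move on $E$, and take all the teeth equal to one member of $N^{\circ}$ through the image of $E$, which exists by (A1). We get an $S_k$-invariant morphism $\Mb_{0,k+3}\rightarrow M_{m+1}$, and $f$ is constant on it by Corollary \ref{sym}. The curve in question corresponds to the locus where the $k$ markings lie on a fixed tail attached at $q$, so it is contracted.

\emph{Step 3: $f_R$ contracts the fibers of $ev_q\times ev_z$.} Let $\Gamma$ be a curve in the fiber over $(x_0,x_1)$. After a finite base change, forgetting $q$ and $z$ gives a family $\mathcal{S}\rightarrow\Gamma$ of $m$-pointed stable maps. The points $q,z$ become sections $y_0,y_1$, which may pass through the nodes. The curves in Step 2 are the only positive dimensional fibers of the map from the $(m+2)$-pointed space to the fiber square of the universal curve. Hence $f_R$ induces a morphism $\Psi:\mathcal{S}\times_{\Gamma}\mathcal{S}\rightarrow Y$.

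The fibers of $\mathcal{S}$ are connected, so the line bundles $L_i=\Psi(y_i,\cdot)^*A$, for $i=0,1$, have the same degree on each component of each fiber. By Lemma \ref{std}(iv)
$$L_0\cdot y_1+L_1\cdot y_0=L_0\cdot y_0+L_1\cdot y_1.$$
The right hand side vanishes, because $\Psi(y_i,y_i)=\tau(x_i)$ is constant. Both terms on the left are non-negative. So $L_0\cdot y_1=0$, that is $f_R$ contracts $\Gamma$.

\emph{Step 4: conclusion.} By (A1) for $R$ and Lemma \ref{std}(ii), we have $f_R=\sigma\circ(ev_q\times ev_z)$ for a morphism $\sigma:X\times X\rightarrow Y$. Since $X$ is rationally connected, $\sigma^*A=Q_1\boxtimes Q_2$ with $Q_1,Q_2$ globally generated. By (A2) for $R$ and the assumption on the leaves, $Q_2$ is big; here the other $m$ markings are placed away from the leaf. Then $(\sigma^*A)^{d+1}=0$ forces $Q_1\equiv 0$. Therefore $\sigma(x_0,x)=\sigma(x,x)=\tau(x)$, and $f=\tau\circ ev$ on the root.
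\end{proof}

\section{On the automorphisms of $M_n$}\label{secaut}

We keep the family $M$ of Section \ref{secfib}. Let $Y$ be a smooth projective variety with $\dim Y\leq d$, and let $M'$ be a family on $Y$, of class $\beta'$, whose general member has no automorphisms.

\subsection{Isomorphisms of universal curves}

\begin{Theorem}\label{univ}
Let $m\geq 1$, and let $\phi:M_{m+1}\rightarrow M'_{m+1}$ be an isomorphism lying over an isomorphism $\overline{\phi}:M_m\rightarrow M'_m$ and mapping the $i$-th section to the $i$-th section for every $i$. Then $\phi$ is induced by an isomorphism $X\rightarrow Y$ carrying $M$ to $M'$.
\end{Theorem}
\begin{proof}
Let $f:M_{m+1}\rightarrow Y$ be the composition of $\phi$ with the evaluation at the last point.

\emph{Step 1: the isomorphism $X\rightarrow Y$.} The automorphisms of a stable map preserve the distance, in the dual tree, from the component carrying the first marking. Hence, in a fiber $C/G$ of the universal curve, the images of the leaves are exactly the components which meet one other component and no section. This property is preserved by $\phi$, and leaves are not contracted by stable maps. So Proposition \ref{core} applies to $f$. We get $\dim Y=d$, and a generically finite morphism $\tau:X\rightarrow Y$ with $f=\tau\circ ev$ over the general star.

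The fiber over a general star is numerically equivalent to a general fiber, hence $\beta'\equiv\tau_*\beta$. Let $E\sim K_X-\tau^*K_Y$ be the effective divisor defined by the Jacobian determinant of $\tau$. By (\ref{dim})
$$-K_X\cdot\beta+d-3=\dim M=\dim M'\geq -K_Y\cdot\tau_*\beta+d-3,$$
that is $E\cdot\beta\leq 0$. By (A1) a non-zero effective divisor has positive degree on the members of $N$ and of $R$, so $E=0$. Thus $\tau$ is \'etale, and $\chi(\mathcal{O}_X)=1$ shows that it has degree one. From now on we identify $Y$ with $X$ via $\tau$.

\emph{Step 2: the general star is fixed.} Let $u:C\rightarrow X$ be a free member of $M_m$ without automorphisms, such that $f=ev$ on the fiber over $u$. The stable map corresponding to $\overline{\phi}(u)$ factors as
$$C'\rightarrow C'/G\cong C\xrightarrow{\ u\ }X.$$
It has the same degree as $u$, so $G$ acts trivially on all the non-contracted components of $C'$. By stability $G$ is trivial. Since $\phi$ respects the sections, $\overline{\phi}(u)$ is the pointed map $u$ itself.

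This applies to the general star. A free map belongs to a unique family, so $M'=M$. Moreover $\overline{\phi}$ fixes the general star, and $\phi$ is the identity on the fiber over it. We must show that $\phi=Id$.

\emph{Step 3: $\phi$ has finite order.} The irreducible components of the fibers of $\pi$ have bounded degree. So they have only finitely many numerical classes, and $\phi$ permutes these classes. Choose $r>0$ such that $\phi^r$ fixes all of them, and set $h=ev\circ\phi^r$. Then $h^*A-ev^*A$ has degree zero on every component of every fiber of $\pi$.

Let $q,z$ be the last two markings of $M_{m+2}$. Composing $h$ and $ev$ with the two forgetful morphisms to $M_{m+1}$, we get maps $h_q,h_z,ev_q,ev_z$ to $X$. By Lemma \ref{std}(iv)
$$h_q^*A+ev_z^*A\equiv h_z^*A+ev_q^*A.$$
So a curve contracted by $ev_q$ and $h_z$ is contracted by $ev_z$. Therefore the image of
$$ev_q\times ev_z\times h_z:M_{m+2}\rightarrow X^3$$
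is finite over the product of the first and third factors, and has dimension at most $2d$. This image is irreducible. By Step 2 it contains the $2d$-dimensional variety $\{(x_0,x,x)\}$, so it coincides with it. This means that $h=ev$. The argument of Step 2, applied to $\phi^r$ and a general $u\in M_m$, gives $\phi^r=Id$.

\emph{Step 4: $\phi$ is the identity.} Let $u$ be a general star. Near $u$ the space $M_m$ is smooth and $\pi$ is the universal family. The maps with the same dual tree as $u$ form a smooth germ, made of stars, which $\overline{\phi}$ fixes pointwise. Its normal space at $u$ is canonically the direct sum, over the nodes, of the tensor products of the tangent lines to the two branches. Since $\phi$ is the identity on the fiber over $u$, it acts trivially on this space.

So the differential of $\overline{\phi}$ at $u$ is unipotent. The same then holds for the differential of $\phi$ at a smooth point of the fiber over $u$. In characteristic zero, an automorphism of finite order with unipotent differential at a smooth fixed point is the identity.
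\end{proof}

\subsection{Recognizing the forgetful morphisms}
We use Massarenti's classification of pencils \cite[Theorem 1]{Ma17}: a non-constant morphism $\PP^1[n]\rightarrow\PP^1$ factors either through the evaluation at one point, or through the morphism to $\Mb_{0,4}$ given by four points. We call its set of active indices its \emph{support}. So a support has one or four elements, and two such morphisms with the same support are algebraically dependent.

\begin{Proposition}\label{forget}
Let $n\geq 2c(\dim M+3)+5$, and let $\phi:M_n\rightarrow M'_n$ be an isomorphism. After permuting the markings on both sides, $\phi$ satisfies the hypotheses of Theorem \ref{univ} with $m=n-1$.
\end{Proposition}
\begin{proof}
Set $c=c(\dim M+3)$, and let $P\cong\PP^1[n]$ be a general fiber of $M_n\rightarrow M$. Composing $\phi_{|P}$ with forgetful morphisms, we get
$$h:P\rightarrow M'_3,\qquad \lambda_j:P\rightarrow\Mb_{0,4}\quad\text{for } j=4,\dots,n.$$
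Here $h$ keeps the map and the markings $1,2,3$, while $\lambda_j$ keeps only the markings $1,2,3,j$. Together these data determine a general point of $M'_n$.

Since $\dim M'=\dim M$, Lemma \ref{active} shows that the set $I$ of indices which are not active for $h$ has at least $n-c$ elements. Let $T_j$ be the support of $\lambda_j$, empty if $\lambda_j$ is constant. Then the $T_j$ cover $I$.

We claim that two distinct non-empty supports $T_j,T_{j'}$ have four elements each, and share three. Indeed, the markings $1,2,3,j,j'$ give a morphism $P\rightarrow\Mb_{0,5}$, which is dominant because $T_j\neq T_{j'}$. Any two of the five forgetful maps $\Mb_{0,5}\rightarrow\Mb_{0,4}$ define a birational morphism to $\PP^1\times\PP^1$. Hence the five induced pencils on $P$ have distinct supports, and an index lying in one of these supports lies in at least four of them.

Let $\Sigma$ be the union of the five supports. Then $4|\Sigma|$ is at most the sum of their sizes, so $|\Sigma|\leq 5$. If one support were a singleton we would get $|\Sigma|\leq 4$. Then at most one support would have four elements, and so $|\Sigma|\leq 2$, which leaves no room for five distinct supports. This proves the claim.

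Sets of four elements which pairwise share three either lie in a set of five elements or have three elements in common. Since $|I|>5$, the non-empty $T_j$ contain a common triple $T$. So each of the $n-3$ sets $T_j$ contains at most one element of $I\setminus T$. On the other hand
$$2|I\setminus T|-1\geq 2(n-c-3)-1>n-3.$$
Therefore at least two elements of $I\setminus T$ belong to $T_j$ for exactly one value of $j$, and the corresponding values of $j$ are different.

For such a pair $(i,j)$, the curve $F_i$ is contracted by $h$ and by all the $\lambda_{j'}$ with $j'\neq j$. So $\phi(F_i)$ is a fiber of the morphism forgetting the $j$-th point. After renumbering we may assume that the two pairs are $(n-1,n-1)$ and $(n,n)$. By rigidity $\phi$ respects the fibers of both forgetful morphisms, and in particular it lies over an isomorphism $M_{n-1}\rightarrow M'_{n-1}$.

It follows that $\phi$ maps a general fiber of $M_n\rightarrow M_{n-2}$ to a general fiber of $M'_n\rightarrow M'_{n-2}$. Each of these is the blow-up of $\PP^1\times\PP^1$ at $n-2$ points of the diagonal. Since $\phi$ respects the two rulings, it is induced there by a product of two isomorphisms of $\PP^1$ which matches the blown-up points. So it matches the diagonals, and also the lines of each ruling through the blown-up points. The diagonal and the lines on which the last point is constant are the traces of the $n-1$ sections of $M_n\rightarrow M_{n-1}$. Hence $\phi$ maps sections to sections, and a last permutation matches their labels.
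\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Take $N$ as in Proposition \ref{exist} and $k=l-1$. Then $k\geq c(d)+2$, so $M=lN+H$ is as in Section \ref{secfib}. Theorem \ref{th2} follows from Theorem \ref{univ}.

Since $12(\dim M+4)^2\geq 2c(\dim M+3)+5$, the existence statement in Theorem \ref{th1} follows from Proposition \ref{forget} and Theorem \ref{univ}. For uniqueness, note that an isomorphism induced by $\tau$ and a permutation $\sigma$ turns $ev_i$ into $\tau\circ ev_{\sigma(i)}$. The map $ev_i\times ev_j:M_n\rightarrow X\times X$ is surjective for $i\neq j$, so this determines $\sigma$ and $\tau$.
\end{proof}

When the Kontsevich space is irreducible, no component has to be chosen.

\begin{Corollary}\label{hyp}
Let $X\subset\PP^r$, with $r\geq 4$, be a general hypersurface of degree at most $r-2$. If $e$ is large enough and $n\geq 12(\dim\Mb_{0,0}(X,e)+4)^2$, then the variety $\Mb_{0,n}(X,e)$ satisfies
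$$\Aut(\Mb_{0,n}(X,e))\cong S_n\times\Aut(X).$$
\end{Corollary}
\begin{proof}
By \cite{RY} the space $\Mb_{0,0}(X,e)$ is irreducible for every $e\geq 1$. Since $X$ is covered by lines, the unique family of degree $e$ is free. For $e$ large it is therefore of the form $lN+H$, with $l=6d^2+4d+3$ and $d=r-1$. Automorphisms of $\Mb_{0,n}(X,e)$ lift to its normalization $M_n$, and we conclude by Theorem \ref{th1}.
\end{proof}

\subsection{A conjecture for rationally connected targets}
Apart from rational connectedness, the log Fano hypothesis was used only to obtain (A2), which prevents the morphism $\tau$ from having positive dimensional general fibers. The bound on $n$ was used only in Proposition \ref{forget}. We have not been able to remove either assumption, but we expect both to be unnecessary.

\begin{Conjecture}\label{conj}
Let $X$ be a smooth projective rationally connected variety of dimension at least two. There is a family $N$ satisfying \emph{(A1)} such that, for every free family $H$ and every $n\geq 0$, the family $M=N+H$ has $\Aut(M_n)\cong S_n\times\Aut(X)_M$.
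\end{Conjecture}

\end{document}
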